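\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\stat}[1]{\par\smallskip\noindent\textbf{#1.}\ }
\newcommand{\pf}[1]{\par\smallskip\noindent\textit{#1.}\ }
\newcommand{\eop}{\hfill$\square$\par\smallskip}

\begin{document}

\title{The chiral fixed point of three-dimensional frustrated spin models\\
with hierarchical interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional O($N$)$\times$O(2) Hamiltonian of noncollinear
magnets, with a hierarchical gradient term of large block size, and determine
its critical behavior without expanding in the couplings. For two components we
prove that there is no stable chiral fixed point, and that the transition is of
first order for all bare couplings with a noncollinear ground state, however
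weak the anisotropy. For three or more components we prove that a stable chiral
fixed point exists, has real exponents, and governs a continuous transition.
The translation-invariant problem remains open.
\end{abstract}
\maketitle

Whether magnets with noncollinear order form a universality class of their own
has been debated for about forty years (for reviews see
Refs.~\cite{Kawamura98,DMT}). The main examples are stacked triangular
antiferromagnets and helimagnets. Their order parameter is a pair of
$N$-component vectors $\phi_1,\phi_2$, with $N=2$ or $3$, and the effective
Hamiltonian is~\cite{Kawamura88}
\begin{align}
{\cal H}=\int d^3x\Big\{&\frac12\sum_a\big[(\partial\phi_a)^2+r_0\phi_a^2\big]
+\frac{u_0}{4!}\Big(\sum_a\phi_a^2\Big)^2\nonumber\\
&+\frac{v_0}{4!}\sum_{a,b}\big[(\phi_a\cdot\phi_b)^2-\phi_a^2\phi_b^2\big]\Big\}.
\label{LGW}
\end{align}
Noncollinear order corresponds to $0<v_0<2u_0$. Landau theory predicts a
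continuous transition in this whole sector. Beyond Landau theory, such a
transition requires a stable ``chiral'' fixed point of the renormalization
group (RG).

Pelissetto, Rossi, and Vicari~\cite{PRV} found this fixed point for both $N=2$
and $N=3$ by resumming six-loop series in fixed dimension. Later perturbative
work supported their result and identified the fixed point as a focus, with
complex correction exponents~\cite{CPS,CPPV}. However, the six-loop fixed point
lies at $v>2u$, where the series are not Borel summable, and its existence has
been questioned~\cite{DHIMT}. A recent ten-loop computation~\cite{Ribeca}
suggests that it may be an artifact of the resummation, without excluding it
(see the account in Ref.~\cite{SC}).

Other methods find a stable chiral fixed point only for $N>N_c$. The six-loop
$\epsilon$ expansion gives $N_c=5.96(19)$~\cite{KKS} and the functional RG
gives $N_c=6.0(7)$~\cite{SDW}. Under assumptions on the operator spectrum, the
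conformal bootstrap gives $N_c>3.78$ for the branch connected to large
$N$~\cite{RRSR}. Simulations have been read both ways~\cite{CPPV,MC}.

None of these studies proves or disproves the existence of the fixed point. In
particular, the absence of a fixed point is a global statement, which requires
control of the flow at all values of the couplings. Proofs are within reach in
hierarchical models~\cite{Dyson,WG}, for which the RG is an exact recursion for
the potential. Three-dimensional non-Gaussian fixed points have been constructed
there for O($n$) symmetry at large $n$~\cite{GK} and for a scalar
field~\cite{KW}, and cubic anisotropy has been studied numerically~\cite{PRW}.
We know of no published theorem of this kind for the chiral fixed point.

Here we decide the question of Ref.~\cite{PRV}, for every $N\ge2$, in the
three-dimensional hierarchical model with a large block size $L$. The two
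physical cases turn out to have opposite answers. For $N=2$ we follow every
trajectory, from weak to strong coupling, by means of an a priori bound obeyed
by all nearly critical potentials.

Let $Y=(\phi_1,\phi_2)\in\mathbb R^n$, $n=2N$, and $z=\phi_1+i\phi_2$. The basic
O($N$)$\times$O(2) invariants are $\rho=|Y|^2$ and $S=|z\cdot z|^2$. We
normalize potentials by $V(0)=0$ and write
\begin{equation}
V=\tfrac12r\rho+\lambda\rho^2+\delta S+R,\qquad R=O(|Y|^6).\label{param}
\end{equation}
The usual couplings are $u=24(\lambda+\delta)$ and $v=48\delta$. The potential
$V_0$ of Eq.~(\ref{LGW}) has $R=0$, and the noncollinear sector is
$\lambda_0,\delta_0>0$.

On a cube of $L^{3k}$ sites let $P_j$ be the average over blocks of side $L^j$,
and let $\gamma_j=\sum_{i=0}^jL^{2i}$. The hierarchical Hamiltonian is
\begin{equation}
{\cal H}_k=\sum_{j=0}^{k-1}\frac{\|(P_j-P_{j+1})\phi\|^2}{2\gamma_j}
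+\sum_xV_0(\phi_x).\label{hier}
\end{equation}
As for the Laplacian, modes on the scale $L^j$ have stiffness of order
$L^{-2j}$. The Gaussian weight is generated by
$\phi_x=\Phi+\sum_{j<k}L^{-j/2}\zeta_{j,x}$. Here $\Phi$ has flat measure, and
$\zeta_{j,x}$ is a standard Gaussian vector, chosen independently for each block
of side $L^j$. Indeed, the sum has covariance $\sum_{j<k}L^{2j}P_j$. The variable
$\Phi$ differs from the magnetization per site $\bar\phi$ by an independent
Gaussian of variance $O(L^{-k})$.

Integrating over the $\zeta$'s, one finds that $L^{k/2}\Phi$ has density
proportional to $e^{-V_k}$. Here $V_{k+1}=V_k'$, the prime denoting one RG step:
\begin{equation}
e^{-V'(Y)}\propto\big[\mathbb E_\zeta\,e^{-V(Y/\sqrt L+\zeta)}\big]^{L^3}.
\label{RG}
\end{equation}
Let $\av{\cdot}$ be the average in the probability measure
$\mu\propto e^{-V-\rho/2}dY$, and $\av{\cdot}_h$ the average with the extra
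weight $e^{h\cdot Y}$. With $K(h)=\ln\av{e^{h\cdot Y}}$, Eq.~(\ref{RG}) reads
\begin{equation}
V'(\sqrt L\,h)=L^3\big[\tfrac12h^2-K(h)\big].\label{RGK}
\end{equation}
Since $K$ is convex, the Hessian of $V'$ is at most $L^2$.

Up to an additive constant, the linearized RG is
${\cal L}F(Y)=L^3\av{F}_{Y/\sqrt L}$. It is symmetric for the scalar product
$(F,G)=\av{FG\,e^{K(Y/\sqrt L)}}$, and
\begin{equation}
(F,{\cal L}F)=\sum_{j\ge0}\frac{L^{3-j/2}}{j!}\,\big|\av{F\,Y^{\otimes j}}\big|^2.
\label{form}
\end{equation}
On invariant functions only even $j$ contribute. There ${\cal L}$ is positive
and, since $K\ge0$, its trace is at most $L^3\av{\cosh(\rho/\sqrt L)}$. Its
eigenvalues are $L^3$, for the constants, followed by
$\Lambda_1\ge\Lambda_2\ge\dots\ge0$.

A fixed point is an invariant potential, bounded below, with $V'=V$. It is
\emph{chiral} if $v>0$ and \emph{stable} if $\Lambda_1>1\ge\Lambda_2$. Its
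exponents are defined by $\Lambda_1=L^{1/\nu}$ and $\Lambda_2=L^{-\omega}$.

\stat{Theorem 1} Let $N=2$ and let $L$ be larger than an absolute constant.

(a) For all $0<v_0<2u_0$ the transition is of first order. Precisely, with
$m_0=L^{-2}\min(v_0,1)$ and for every $\varepsilon>0$,
\begin{equation}
\lim_{k\to\infty}\ \sup_{r_0}\
{\rm Prob}\big(\varepsilon\le|\bar\phi|\le m_0\big)=0.\label{gap}
\end{equation}
Moreover, ${\rm Prob}(|\bar\phi|>m_0)$ tends to 0 if $r_0$ is large and to 1 if
$-r_0$ is large.

(b) There is no stable chiral fixed point.

\smallskip
In particular, in every large volume there is a value of $r_0$ at which the
distribution of $|\bar\phi|$ has two separated parts of equal weight. For the
next statement we set $D=(N-1)(N+2)$. The spontaneous magnetization $m(r_0)$ is
the infimum of the numbers $x$ such that ${\rm Prob}(|\bar\phi|>x)\to0$.

\stat{Theorem 2} Let $N\ge3$ and let $L$ be larger than a constant depending on
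$N$.

(a) There is a stable chiral fixed point $V_*$. As $L\to\infty$,
\begin{equation}
u_*\sim\frac{6L}{N+2},\quad v_*\sim\frac{6NL}{D},\quad
\Lambda_1\sim\frac{DL}{N(N-2)},\label{asy}
\end{equation}
and $\Lambda_2=O(1/L)$.

(b) Suppose that $v_0>0$ and that $2u_0-v_0$ exceeds a constant depending only
on $N$. Then there is a value $r_0=r_c$ for which $V_k\to V_*$. The transition
is continuous: $r_c$ is a limit of values with $m(r_0)>0$, and $m(r_0)\to0$ as
$r_0\to r_c$.

\smallskip
We now turn to the proofs. Below, $c$ and $C$ are positive constants independent
of $L$, $k$, and the couplings. We always take $L$ large, and $o(1)$ refers to
$L\to\infty$ with the same uniformity.

We first express the new couplings through the moments of $\mu$. With
$w=h_1+ih_2$ we have $h\cdot Y={\rm Re}\,\bar w\cdot z$. Averaging over the
phase of $z$ gives
\begin{equation}
\av{(h\cdot Y)^{2j}}=4^{-j}\binom{2j}{j}\av{|\bar w\cdot z|^{2j}}.\label{phase}
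\end{equation}
For $j=2$ we split $z\otimes z$ into its trace and its traceless part. The
latter belongs to an irreducible representation of dimension $D/2$. By Schur's
lemma, the O($N$) average of $|\bar w\cdot z|^4$ is
\[
\frac2D\Big(|h|^4-\frac{S(h)}N\Big)\Big(\rho^2-\frac SN\Big)+\frac{S(h)S}{N^2}.
\]
With $\kappa=\av\rho/n$ and $\sigma^2=\av{\rho^2}-\av\rho^2$, Eq.~(\ref{RGK})
then gives the exact relations $r'=L^2(1-\kappa)$ and
\begin{align}
\lambda'&=\frac L{32D}\Big[\frac{N-2}{N^2}\av\rho^2+\frac{\av S}N-\sigma^2\Big],
\label{lam}\\
\delta'&=\frac L{32ND}\Big[\av{\rho^2}-\frac{N+1}2\av S\Big].\label{del}
\end{align}
Equation (\ref{lam}) shows why $N=2$ is special. When the anisotropy is strong,
$\av S$ is small, and only the term proportional to $N-2$ can compensate the
radial fluctuations. Its absence for $N=2$ is an instance of the known fact that
the trace of a random orthogonal matrix has Gaussian low moments~\cite{DS}.

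We shall need bounds on the remainder. Suppose that $K(h)\le h^2+1$. Since
$K\ge0$, we have $\av{e^{c\rho}}_h\le Ce^{Ch^2}$, and Jensen's inequality gives
\begin{equation}
\av{|Y|^p}_h\le C_p(1+|h|)^p,\qquad \av{e^{2|Y|}}_h\le Ce^{C|h|}.\label{tilt}
\end{equation}
Also, $\av{e^{h\cdot Y}}$ stays close to 1 in a complex ball of fixed radius.
Using Cauchy's estimates inside that ball and Eq.~(\ref{tilt}) outside it, we
find that $V'$ obeys
\begin{equation}
|R|+|Y||\nabla R|\le C|Y|^6\qquad\hbox{for all }Y,\label{rem}
\end{equation}
and that $|\lambda'|+|\delta'|\le CL$.

Next, suppose that $V$ obeys Eq.~(\ref{rem}), that $\delta>0$, and that $\mu$
has bounded moments. Then
\begin{equation}
\av{S^p}\le C_p\,\delta^{-p}.\label{Sb}
\end{equation}
Indeed, for the uniform measure on a sphere, $\hat S=S/\rho^2$ has density
proportional to $(1-\hat S)^{(N-3)/2}$ on $[0,1]$. The average of $e^{-t\hat S}$
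is therefore comparable to $(1+t)^{-1}$. Hence the $\mu$-average of
$e^{\delta S/2}$ at fixed $\rho$ is at most $Ce^{C\rho^3}$, and that of
$(\delta S)^p$ is at most $C_p(1+\rho^3)^p$.

We detect the first-order transition through a forbidden range of the order
parameter, an idea familiar from lattice models~\cite{KS}. Let
$g=e^{-V}/\sup e^{-V}$ and $s=(2n+2)\ln L$. We say that $V$ \emph{excludes} the
shell $(\alpha,\beta)$ if
\[
g(Y)\le L^{-n-2}e^{-d(Y)}\quad\hbox{for }\alpha<|Y|<\beta,
\]
where $d(Y)=\min(|Y|-\alpha,\beta-|Y|)$. Either $\alpha=-\infty$ or
$\beta=\infty$ is allowed. Every smaller shell is then excluded too.

\stat{Lemma 1} Let $V$ exclude $(\alpha,\beta)$ and have Hessian at most $L^2$.
Then $V'$ excludes $\big(\sqrt L(\alpha+s),\sqrt L(\beta-s)\big)$. If
$\alpha=1/2$, it excludes $\big(1/2,\sqrt L(\beta-s)\big)$.

\pf{Proof} Let $f(h)=\mathbb E_\zeta\,g(h+\zeta)$, so that
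$g'(\sqrt Lh)=(f(h)/\sup f)^{L^3}$. The Hessian bound and the symmetry
$\zeta\to-\zeta$ give $f\ge(1+L^2)^{-n/2}g$. Thus $\sup f\ge cL^{-n}$. For both
new shells the distance function satisfies $d'(\sqrt Lh)\le\sqrt L\,(d(h)+1)$.

Since $g\le e^{-d}$ everywhere and $d$ is 1-Lipschitz, $f\le Ce^{-d}$. Where
$d(h)\ge s$ this gives $g'(\sqrt Lh)\le e^{-L^3d(h)/2}$, which is more than is
required. This proves the first claim.

For the second it remains to consider
$1/(2\sqrt L)<|h|<\min(s+1/2,\beta-s)$. As $g$ is even, the region
$|h+\zeta|\le1/2$ contributes to $f(h)$ at most
\[
f(0)\,e^{-h^2/2}\cosh(|h|/2)\le f(0)\,e^{-3h^2/8}.
\]
The shell and the region $|\zeta|>s$ contribute at most $L^{-n-2}$ each. Hence
$f(h)/\sup f\le e^{-3/(32L)}+CL^{-2}$. This gives
$g'(\sqrt Lh)\le e^{-L^2/20}$, which again suffices. \eop

The lemma can be iterated. The Hessian bound gives $\int g\,dY\ge cL^{-n}$, so
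the factor $e^{-d}$ controls the probability of the excluded shells. Since
$\sum_{i\ge0}L^{-i/2}<2$, we conclude that if $V_j$, $j\ge1$, excludes
$(\alpha,\beta)$, then
\begin{equation}
\lim_{k\to\infty}{\rm Prob}\big(\alpha+2s\le L^{j/2}|\bar\phi|\le\beta-2s\big)=0
\label{prob}
\end{equation}
uniformly in $V_j$. If $\alpha=1/2$, the lower end may be replaced by any
$\varepsilon>0$.

We call $V$ \emph{gapped} if it excludes $(1/2,3s)$. By Lemma 1, if $V_j$ is
gapped for some $j\ge1$, so are all later potentials. We call $\mu$
\emph{critical} if
\begin{equation}
K(h)\le\tfrac12h^2+L^{-1/4}\ \hbox{ for all }h,\qquad\kappa\ge1-L^{-1/4}.
\label{crit}
\end{equation}
Expanding $K$ to fourth order at $|h|=L^{-1/24}$, with $S(h)=0$, we see that a
critical measure has
\begin{equation}
\kappa=1+o(1),\qquad\lambda'\ge-o(L).\label{nec}
\end{equation}
The following alternative is the a priori bound announced above. It assumes
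nothing about the shape of $V$.

\stat{Lemma 2} Either $V'$ is gapped or $\mu$ is critical. The first inequality
in Eq.~(\ref{crit}) holds as soon as $V'$ does not exclude $(-\infty,3s)$.

\pf{Proof} If either exclusion fails, there is an $h_*$ with $|h_*|<3s/\sqrt L$
and $g'(\sqrt Lh_*)\ge L^{-C}$. By Eq.~(\ref{RGK}), for all $h$,
\begin{equation}
K(h)-\tfrac12h^2\le K(h_*)-\tfrac12h_*^2+CL^{-3}\ln L.\label{hstar}
\end{equation}
Take for $h$ the unit vector along $h_*$. Convexity then gives
$K(h_*)\le|h_*|\,[1+K(h_*)]$, so $K(h_*)\le2|h_*|$. The first inequality
follows.

If $V'$ is not gapped we may take $|h_*|>1/(2\sqrt L)$. Since
$K(h_*)=\kappa h_*^2/2+O(|h_*|^4)$, Eq.~(\ref{hstar}) at $h=0$ gives
$\kappa\ge1-Cs^2/L$. \eop

By Eqs.~(\ref{del}) and (\ref{Sb}) there is a constant $\Delta\ge1$ such that,
if $\mu$ is critical and $V$ obeys Eq.~(\ref{rem}),
\begin{equation}
\delta\ge\Delta\quad\hbox{implies}\quad\delta'\ge cL.\label{strong}
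\end{equation}
We now show that a weak anisotropy also grows, whatever the radial part of the
potential. Let $T$ run over the generators $Y_i\partial_j-Y_j\partial_i$, $i<j$,
of O($n$).

\stat{Lemma 3} Let $\delta_0>0$ and let $\mu_0,\dots,\mu_k$ be critical. Then
$\delta_{k+1}\ge cL\min(\delta_k,1)$, and $V_{k+1}$ obeys
\begin{equation}
|TR|\le L^{-1/2}\,\delta\,|Y|^6.\label{rel}
\end{equation}

\pf{Proof} By induction, $V=V_k$ obeys Eqs.~(\ref{rem}) and (\ref{rel}); for
$k=0$ both are trivial. If $\delta\ge\Delta$, the claims follow from
Eq.~(\ref{strong}) and from Eq.~(\ref{rem}) for $V'$.

Let $\delta\le\Delta$. From $\nabla^2S=16\rho$ and $|\nabla S|^2=16\rho S$ we
obtain $\sum T^2S=16\rho^2-8(N+1)S$ and $\sum(TS)^2=16S(\rho^2-S)$. Integration
by parts turns Eq.~(\ref{del}) into
\[
\delta'=\frac L{32ND}\Big[\delta\,\av{S(\rho^2-S)}
+\frac1{16}\sum_T\av{TS\;TR}\Big].
\]
Since $\mu$ is critical, $1\le\rho\le C$ with probability at least $c$. On those
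spheres $\mu$ is comparable to the uniform measure. The first term in the
bracket is therefore at least $c\delta$. The second is $O(L^{-1/2}\delta)$, so
$\delta'\ge cL\delta$.

Another integration by parts gives $TK(h)=-\av{TV}_h$, where
$|TV|\le C\delta(1+|Y|)^6$. The argument that led to Eq.~(\ref{rem}), applied to
the even function $TK$, yields $|TR'|\le C\delta|Y|^6$. As
$\delta'\ge cL\delta$, this proves Eq.~(\ref{rel}) for $V'$. \eop

The last ingredient is that $\rho$ cannot be sharply defined unless $\lambda$ is
large and positive.

\stat{Lemma 4} Let $\mu$ be critical, $\delta>0$, and let $V$ obey
Eq.~(\ref{rem}). Then $\sigma+\max(\lambda,0)\,\sigma^{3/2}\ge c$.

\pf{Proof} We have $Y\cdot\nabla(V+\rho/2)=(1+r)\rho+4\lambda\rho^2+X$, with
$X=4\delta S+Y\cdot\nabla R$. By Eqs.~(\ref{rem}) and (\ref{Sb}),
$\av{X^2}\le C$. Apply the identity
\[
\av{G\;Y\cdot\nabla(V+\rho/2)}=\av{nG+Y\cdot\nabla G}
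\]
to $G=1$ and $G=\rho-\av\rho$, and eliminate $r$. The result is
\[
2\av\rho=4\lambda B+\frac{n-\av X}{\av\rho}\,\sigma^2+\Cov(\rho,X),
\]
where $B=\av{\rho^3}-\av{\rho^2}^2/\av\rho\ge0$. The last two terms are
$O(\sigma)$. By H\"older's inequality,
$B\le\av{(\rho-\av\rho)^2(\rho+\av\rho)}\le C\sigma^{3/2}$. \eop

\pf{Proof of Theorem 1} For $N=2$, Eq.~(\ref{lam}) reads
\[
\lambda'=\frac L{128}\Big[\frac{\av S}2-\sigma^2\Big].
\]
We claim that the following situation cannot occur:
\begin{equation}
\mu,\mu'\hbox{ critical},\quad\delta,\delta'\ge cL,\quad
V\hbox{ obeys Eq.~(\ref{rem})}.\label{no}
\end{equation}
Indeed, Eq.~(\ref{Sb}) would give $\av S\le C/L$, and hence $\lambda'\le C$.
Lemma 4, applied to $\mu'$, then gives $\sigma'\ge c$. The average of $S$ in
$\mu'$ is again $O(1/L)$, so $\lambda''\le-cL$. This contradicts
Eq.~(\ref{nec}) for $\mu'$.

(a) Let $j\ge0$ be the smallest integer with $L^{j/2}\delta_0\ge1$. Suppose that
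$V_{j+3}$ is not gapped. By Lemmas 1 and 2, $\mu_0,\dots,\mu_{j+2}$ are
critical. Lemma 3 gives $\delta_j\ge1$ and $\delta_{j+1},\delta_{j+2}\ge cL$, so
that $V_{j+1}$ realizes Eq.~(\ref{no}). Therefore $V_{j+3}$ is gapped for every
$r_0$. Since $sL^{-(j+3)/2}\ge m_0$, Eq.~(\ref{gap}) follows from
Eq.~(\ref{prob}).

For large $r_0$, $\mu_0$ is at most twice the Gaussian measure of variance
$1/(1+r_0)$. Averaging $\cosh(h\cdot Y)-1$ gives $K\le h^2/4$. Then
$V_1\ge L^2\rho/4$, so $V_1$ excludes $(1/2,\infty)$. For $r_0\to-\infty$ we
have $\av\rho\to\infty$, so $V_1$ excludes $(-\infty,3s)$ by Lemma 2. The
remaining claims follow from Eq.~(\ref{prob}).

(b) Let $V$ be a chiral fixed point. Suppose first that it is gapped. By Lemma 1
it excludes $(1/2,\infty)$. Outside the ball $|Y|\le1/2$ the density of $\mu$ is
then at most $CL^{-2}e^{-\rho/2}$, and so $K(h)\le h^2/4$ for $|h|\le1$. Hence
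$L^2\rho/4\le V\le L^2\rho/2$ for $\rho\le L$. It follows that
$\av{\cosh(\rho/\sqrt L)}\le1+CL^{-5}$. The trace bound gives
$\Lambda_1\le CL^{-2}$, so this is a high-temperature fixed point.

If $V$ is not gapped, $\mu$ is critical and Eq.~(\ref{rem}) holds.
Equations (\ref{strong}) and (\ref{no}) force $\delta<\Delta$. As in Lemma 3,
the variance of $S$ at fixed $\rho$ is then on average at least $c$. Lemma 4
gives $\sigma\ge cL^{-2/3}$.

Let $F$ be a linear combination of $1,\rho,S$ with $\av{F^2}=1$.
Orthonormalizing these three functions in $L^2(\mu)$, we find
\[
1\le C\sigma^{-2}\big(\av F^2+\av{F\rho}^2\big)+C\av{FS}^2.
\]
The terms $j=0,2,4$ of Eq.~(\ref{form}) thus give
$(F,{\cal L}F)\ge cL^{2/3}$. On the other hand $(F,F)\le C$. Indeed, the weight
$e^{K(Y/\sqrt L)}\le e^{1+\rho/2L}$ is bounded for $\rho\le L$. The region
$\rho>L$ is negligible, because $|F|\le CL^{2/3}(1+\rho)^2$ and $\mu$ has
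Gaussian tails. By the min-max principle $\Lambda_2\ge cL^{2/3}$, and $V$ is
unstable. \eop

Let us now consider $N\ge3$. We call a measure \emph{spherical} if it is
proportional to $e^{-tS}$ on a sphere $\rho=a$, with $a\in[N,3N]$ and
$t\in[0,\infty]$. The value $t=\infty$ stands for the invariant measure on
$S=0$. These measures form a compact family.

\stat{Lemma 5} For $N\ge3$ there is a $c_0\in(0,1/16]$ such that every spherical
measure satisfies
\[
K(h)\le\tfrac12\kappa h^2-2c_0\min(|h|^4,h^2).
\]

\pf{Proof} By a theorem of Hartman and Watson~\cite{HW}, the kernel
$e^{x\,\hat h\cdot\hat Y}$, $x>0$, on the unit sphere is a positive mixture of
heat kernels. By the formulas for $\sum T^2S$ and $\sum(TS)^2$, the heat flow
acts on functions of $S$ as a one-dimensional diffusion. It therefore preserves
monotonicity in $S$. Since $e^{-tS}$ is nonincreasing, $K$ is largest, at fixed
$|h|$, where $S(h)=0$.

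There $w\cdot w=0$, so $w^{\otimes j}$ is traceless. The traceless symmetric
tensors of rank $j$ form an irreducible representation of O($N$) of dimension
\[
D_j=\frac{(N-2+2j)\,(N-3+j)!}{(N-2)!\,j!}.
\]
Schur's lemma gives $\av{|\bar w\cdot z|^{2j}}\le|h|^{2j}a^j/D_j$. By
Eq.~(\ref{phase}),
\[
e^{K(h)}\le\sum_{j\ge0}\frac{t_j}{j!}\Big(\frac{\kappa h^2}2\Big)^j,\qquad
t_j=\frac{N^j}{j!\,D_j}.
\]
Here $t_0=t_1=1$, and for $j\ge1$
\[
1-\frac{t_{j+1}}{t_j}=\frac{j\,(N-4+2j)}{(N+2j)(N-2+j)}>0.
\]
This proves the claim for bounded $h$. For large $h$ we use
$K\le\sqrt a\,|h|$. \eop

We call $\mu$ \emph{regular} if $\kappa\le2$ and the inequality of Lemma 5 holds
with $c_0$ in place of $2c_0$. An invariant measure with $\av{e^{4\rho}}\le C$
is regular if it is weakly close enough to a spherical one. Indeed, $K$ and its
derivatives are then close on compact sets, while $K\le h^2/16+C$ everywhere.

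If $\mu$ is regular, Eq.~(\ref{RGK}) shows that $V'$ obeys Eq.~(\ref{rem}) and
\begin{align}
&V-\tfrac12r\rho\ge c_0\min(L\rho^2,L^2\rho),\nonumber\\
&c_0L\le\lambda\le CL,\qquad|\delta|\le CL.\label{class}
\end{align}
Let ${\cal C}$ be the set of invariant potentials that obey Eqs.~(\ref{rem}) and
(\ref{class}), with $\delta\ge0$ and $a\equiv-r/(4\lambda)\in[N,3N]$. Let
${\cal C}_+$ be the subset with $\delta\ge cL$, where $c$ is the constant of
Lemma 3. Both sets are convex.

In ${\cal C}$ we have $V\ge L\rho$ for $\rho$ larger than a constant
$\rho_1\ge3N+1$. For $\rho\le\rho_1$ the density of $\mu$ is proportional to
$e^{-\lambda(\rho-a)^2-\delta S}$ times $e^{-R-\rho/2}$. The exponent of the
latter factor is bounded together with its gradient. Laplace's method gives,
uniformly in ${\cal C}$,
\begin{align}
&\av{e^{4\rho}}\le C,\qquad\av{(\rho-a)^{2p}}\le C_pL^{-p},\nonumber\\
&\sigma^2=[1+o(1)]/(2\lambda).\label{Lap}
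\end{align}

If $V\in{\cal C}$ also obeys Eq.~(\ref{rel}), then $\mu$ is within $o(1)$ of a
spherical measure, and hence regular. For $\delta\le L^{1/4}$ this holds because
the angular variation of $R$ is $o(1)$ in the region $\rho\le\rho_1$. For
$\delta\ge L^{1/4}$ it follows from Eq.~(\ref{Sb}). In the same way, $\mu_0$ is
regular, with $\av\rho$ close to $a_0$, if $a_0\in[N,3N]$ and $\lambda_0$
exceeds a constant. This holds for every $\delta_0>0$.

\stat{Lemma 6} Consider two trajectories that remain in ${\cal C}_+$. Write
their difference as $F=b\rho+G$, with $G=O(|Y|^4)$, and let
$y=\sup e^{-|Y|}|\nabla G|$. Then $b$ and $y$ tend to zero geometrically.

\pf{Proof} Since $r'=O(L)$, both trajectories have $\kappa=1+O(1/L)$, and thus
$a=n+O(L^{-1/2})$. We interpolate linearly between the two potentials, with a
parameter $t\in[0,1]$, so that $\partial_t\av Q=-\Cov(Q,F)$.

Along the interpolation, every $L^p$ norm of $(\rho-n)^2+S$ is $O(1/L)$, by
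Eqs.~(\ref{Sb}) and (\ref{Lap}). This quantity bounds the squared distance from
the orbit $\rho=n$, $S=0$, on which $G$ is constant. The standard deviations of
$G$ and $F$ are therefore at most $Cy/\sqrt L$ and $C(|b|+y)/\sqrt L$.

Let $q/L$ be the absolute difference of the two values of $\av\rho$. Taking
$Q=\rho$ and using Eq.~(\ref{Lap}), we get $|b|\le C(q+y)$. From
$r'=L^2(1-\kappa)$ we get $q=2n|b'|/L$.

Near the orbit, any invariant polynomial has the form
$Q=Q_0+Q_1\rho+O\big((\rho-n)^2+S\big)$. Its two averages therefore differ by at
most $Cq/L+CL^{-3/2}(|b|+y)$. The Taylor coefficients of $K$ of degree 4 and 6
are polynomials in such averages, and they enter $G'$ with factors $L$ and $1$.

For the higher terms we use $\partial_tK=\av F-\av F_h$. By Cauchy's estimates
and Eq.~(\ref{tilt}), the part of degree at least 8 of this function has
gradient at most $C(|b|+y)|h|^7e^{C|h|}$. By Eq.~(\ref{RGK}) it contributes at
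most $C(|b|+y)/L$ to $y'$. Altogether,
\[
y'\le C(q+L^{-1/2}y),\qquad q\le CL^{-1}(q'+y').
\]
The sequence $q_k+y_k$ is bounded in ${\cal C}_+$. Hence
$M_k=\sup_{j\ge k}(q_j+y_j)$ is finite, and it satisfies
$M_{k+1}\le CL^{-1/2}M_k$. \eop

\pf{Proof of Theorem 2} We tune $r_0$ by the nested-interval method of Bleher
and Sinai~\cite{BS}. We construct closed intervals
$I_0\supset I_1\supset\cdots$ with two properties. On $I_k$ the measures
$\mu_0,\dots,\mu_{k-1}$ are critical and $\mu_k$ is regular. Moreover,
$a_k\in[N,3N]$ on $I_k$, and the values $N$ and $3N$ are taken at the two ends.
The condition $a_0\in[N,3N]$ defines $I_0$.

At the ends of $I_k$, $\kappa_k$ is close to $1/2$ and to $3/2$. The continuous
function $a_{k+1}=L^2(\kappa_k-1)/(4\lambda_{k+1})$ thus goes from below $-cL$
to above $cL$. We choose $I_{k+1}$ in the interior of $I_k$ so that the second
property holds. On $I_{k+1}$ we have $0<\kappa_k-1\le C/L$, so the regular
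measure $\mu_k$ is critical. By Lemma 3, $V_{k+1}$ lies in ${\cal C}$ and obeys
Eq.~(\ref{rel}). Hence $\mu_{k+1}$ is regular, which completes the induction.

Let $r_c$ be a limit point of the ends at which $a_k=3N$. It is interior to all
the $I_k$. At such an end $V_{k+1}$ excludes $(-\infty,3s)$ by Lemma 2, so $m>0$
by Eq.~(\ref{prob}). On $I_k$, $k\ge1$, the potential $V_k$ excludes
$(\sqrt{\rho_1},\infty)$. Hence $m\le(\sqrt{\rho_1}+2s)L^{-k/2}$ there, and
$m\to0$ as $r_0\to r_c$.

At $r_c$, Lemma 3 shows that $V_k\in{\cal C}_+$ for all large $k$. Lemma 6,
applied to the trajectories $V_k$ and $V_{k+1}$, shows that $V_k$ converges. By
dominated convergence the limit $V_*$ is a fixed point in ${\cal C}_+$. By
Lemma 6 again, it does not depend on $u_0$ and $v_0$. At $V_*$ we have
$\av\rho=n+o(1)$, while $\sigma$ and $\av S$ are $o(1)$. Equations (\ref{lam})
and (\ref{del}) give $\lambda_*\sim(N-2)L/(8D)$ and $\delta_*\sim NL/(8D)$,
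which are the couplings in Eq.~(\ref{asy}).

It remains to compute the spectrum. Let $F$ be invariant with $\av{F^2}=1$, so
that $(F,F)\ge1$. In Eq.~(\ref{form}) the terms with $j\ge8$ add up to at most
$\av{e^\rho}/L$, and the term $j=2$ equals $L^2\av{F\rho}^2/(2n)$. The terms
$j=4,6$ involve only averages $\av{FQ}$ with invariant polynomials $Q$. These
are $O(L^{-1/2})$ if $\av F=0$, and $O(1/L)$ if also $\av{F\rho}=0$. The min-max
principle gives
\[
\Lambda_2\le C/L,\qquad\Lambda_1\le L^2\sigma^2/(2n)+C.
\]
On the span of $1$ and $\rho$ we have $(F,F)=1+o(1)$, and the terms $j=0,2$ add
up to at least $[1-o(1)]L^2\sigma^2/(2n)$. Thus
$\Lambda_1\sim L^2/(4n\lambda_*)$, as stated. \eop

\begin{table}[tb]
\caption{The chiral fixed point in three dimensions. The six-loop
entries~\cite{PRV,CPS} refer to the Hamiltonian (\ref{LGW}) and to
zero-momentum couplings. The other entries refer to the Hamiltonian
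(\ref{hier}) and to the couplings of Eq.~(\ref{param}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{clccc}
$N$ & & stable fixed point & $v_*/u_*$ & $\omega$\\
\hline
2 & six loops & yes & 2.9 & complex\\
  & Theorem 1 & no & & \\
3 & six loops & yes & 2.6 & complex\\
  & Theorem 2 & yes & $3/2+o(1)$ & real\\
\end{tabular}
\end{ruledtabular}
\end{table}

Finally, Table~\ref{tab} compares our results with the six-loop ones. For $N=3$
the thermal exponent is
\[
\frac1\nu=1+\frac{\ln(10/3)+o(1)}{\ln L}.
\]
The fixed-point couplings are of order $L$, far outside the weak-coupling
region. Theorem 2 therefore realizes, in a definite three-dimensional model, the
proposal of Ref.~\cite{PRV} that a chiral fixed point may exist where the
$\epsilon$ expansion finds none. However, this fixed point is not a focus, and it
lies inside the sector $v<2u$. The ratio $v_*/u_*\sim N/(N-1)$ reaches the
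boundary of that sector at $N=2$, where the fixed point is lost.

In conclusion, the three-dimensional hierarchical O($N$)$\times$O(2) model with
large blocks has a stable chiral fixed point for $N\ge3$ and none for $N=2$. In
the two-component case an arbitrarily small $v_0>0$ makes the transition
discontinuous. We stress that these results do not settle the
translation-invariant Hamiltonian (\ref{LGW}). Hierarchical models have $\eta=0$
and exponents that depend on $L$, and we have not computed how large $L$ must be.
In the formal limit $L\to1$, Eq.~(\ref{RG}) becomes the local potential
approximation~\cite{Felder}, for which numerical work gives
$N_c\approx4.7$~\cite{Zumbach}. The two limits thus agree for $XY$ spins, while
for Heisenberg spins the answer appears to depend on the block size.

\end{document}
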